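# Global Minima in the Generalized Dilaton Supersymmetry Breaking Scenario

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which dilaton Kähler potentials allow a global minimum of the potential at $V=0$ with broken supersymmetry. Let $K({\rm Re}S)$ be arbitrary, subject only to positivity and to its tree-level limit at weak coupling. Some holomorphic superpotential produces such a minimum if and only if $K_S+\sqrt{3K_{S\bar S}}$ attains its supremum, and then one gaugino condensate is enough. This turns Casas's tree-level no-go theorem into an exact criterion. It excludes cases that pass the known curvature test for local stability, and it gives a sharp bound on the gaugino mass. We then allow any number of fields to break supersymmetry. If each field has a modular duality, the potential is negative somewhere for every complete Kähler metric and every non-zero holomorphic superpotential. Under the usual growth conditions there is a supersymmetric anti-de Sitter vacuum.

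## 1. Introduction and outline

Dilaton dominance [1] is a simple and predictive way to break supersymmetry (SUSY) in string models. We consider the generalized version proposed by Casas [2], under the following assumptions.

1. The breaking is due to the auxiliary field of the dilaton $S$.
2. The Kähler potential $K$ depends on $S$ through $x={\rm Re}S$. It may receive large non-perturbative corrections [3], but it approaches $-\log(S+\bar S)$ at weak coupling.
3. The superpotential $W(S)$ is holomorphic and otherwise unknown.
4. The vacuum has $V=0$.

For the tree-level $K$, Casas showed with the maximum principle that such a vacuum is never a global minimum [2]. It was later found that it is not even a local one [4, 5]. The general local condition, due to Gómez-Reino and Scrucca [5] and developed in [6], is that the Kähler curvature along the goldstino direction satisfy ${\cal R}<2/3$. The tree-level dilaton has ${\cal R}=2$.

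This condition can be met by correcting $K$ or by letting other moduli share the breaking. Corrections to $K$ have been studied with a single condensate, for which there are conditions for $V$ to be bounded below and examples with $V=0$ [7, 8]. They are also the loophole in the no-go theorems for de Sitter minima of modular-invariant orbifolds [9]. Since the curvature test is local, two questions remain:

*i)* For which $K$ can some $W$ make the vacuum a global minimum?

*ii)* Does a global obstruction survive when several fields break SUSY?

We answer *(i)* in sects. 2 and 3 by a necessary and sufficient condition. Sufficiency is an elementary one-condensate computation, of the kind done in [2, 7, 8]. The new part is that no other superpotential can succeed where one condensate fails. Sect. 4 applies the criterion to the corrections proposed in the literature.

Question *(ii)* is treated in sect. 5. In modular-invariant models [10], a self-dual point at which $W\neq0$ is known to be a SUSY anti-de Sitter (AdS) vacuum [10, 11]. That argument fails when $W$ vanishes at the self-dual points, as it often does. We give a topological argument that needs neither fixed points nor a factorized $K$ or $W$.

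## 2. A comparison principle for arbitrary superpotentials

With $G=K+\log|W|^2$ and $m_{3/2}^2=e^G$, the F-term potential is

$$V=m_{3/2}^2\,(\varphi-3),\qquad \varphi\equiv K^{i\bar j}G_iG_{\bar j}. \tag{1}$$

At a zero of $W$ one has $V\ge0$, and we set $\varphi=\infty$. Thus $V\ge0$ is equivalent to $\varphi\ge3$. A point with $V=0$ breaks SUSY exactly when $W\ne0$ there.

Until sect. 5 the only field is $S$, as in [2]. It ranges over a half-plane ${\rm Re}S>x_1$. The number $x_1\ge0$ is arbitrary, so the discussion can be confined to couplings at which $K$ is trusted. We take $K(x)$ smooth with $K''>0$, and $W$ holomorphic and not identically zero. No periodicity or growth condition is imposed on $W$. Define

$$c(x)=K_S=\tfrac12K',\qquad f(x)=(K_{S\bar S})^{-1/2},\qquad h(S)=-\frac{W_S}{W}. \tag{2}$$

The function $h$ is meromorphic, and

$$c'=\frac{2}{f^2},\qquad \varphi=f^2\,|h-c|^2 . \tag{3}$$

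The precise form of assumption 2 is

$$2x\,c(x)\to-1,\qquad \frac{f(x)}{2x}\to1\qquad(x\to\infty). \tag{4}$$

In particular $c$ is increasing and negative. We will prove the following.

**(A)** *If $\varphi\ge\kappa>1$ throughout ${\rm Re}S>x_1$, then*

$$f(x)\,|h(S)-c(x)|\ge\sqrt\kappa\qquad\text{whenever}\quad x_1<x\le{\rm Re}S. \tag{5}$$

A single condensate $W=e^{-aS}$ has $h=a$. So (5) says that freezing $h$ at its value at any point gives a single exponential that obeys the same bound at all stronger couplings.

Our tool is the Phragmén–Lindelöf form of the maximum principle. It states that a function holomorphic and bounded on a closed half-plane is bounded there by its supremum on the boundary line.

Put $r=\sqrt\kappa/f$. The hypothesis reads

$$|h(S)-c({\rm Re}S)|\ge r({\rm Re}S). \tag{6}$$

Call $x$ *good* if $|h(S)-c(x)|\ge r(x)$ on the whole half-plane ${\rm Re}S\ge x$. We must show that every $x>x_1$ is good.

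We start at weak coupling. By (4), $x(r-|c|)\to(\sqrt\kappa-1)/2>0$. Hence (6) gives constants $x_2>x_1$ and $\alpha>0$ such that $|h|\ge\alpha/{\rm Re}S$ for ${\rm Re}S\ge x_2$. On that half-plane $1/h$ is holomorphic, and $e^{-\epsilon S}/h$ is bounded for every $\epsilon>0$. Applying the principle and letting $\epsilon\to0$, we get

$$|h(S)|\ge\alpha/x_2\qquad({\rm Re}S\ge x_2). \tag{7}$$

Since $|c|+r\to0$, all sufficiently large $x$ are good.

Now let $x_*\geq x_1$ be the smallest number such that every $x>x_*$ is good, and suppose $x_*>x_1$. Then $x_*$ is itself good, by continuity for ${\rm Re}S>x_*$ and by (6) on the line ${\rm Re}S=x_*$. For every $x<x_*$ close enough to $x_*$,

$$|c(x')-c(x)|\le\tfrac12r(x')\qquad\text{for all }x'\in[x,x_*]. \tag{8}$$

Given $S$ with ${\rm Re}S\ge x$, put $x'=\min({\rm Re}S,x_*)$. Then $|h(S)-c(x')|\ge r(x')$, either by (6) or because $x_*$ is good. By (8), $|h(S)-c(x)|\ge r(x')/2$.

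Therefore $1/(h-c(x))$ is holomorphic and bounded on ${\rm Re}S\ge x$. On the boundary line its modulus is at most $1/r(x)$, by (6), so the same bound holds inside. Thus $x$ is good. This contradicts the definition of $x_*$ and proves (A).

To use (A), introduce the function

$$A(x)\equiv K_S+\sqrt{3K_{S\bar S}}=c+\frac{\sqrt3}{f}. \tag{9}$$

Suppose $V(S_0)=0$ with broken SUSY, and let $x_0={\rm Re}S_0$. Then $|h(S_0)-c(x_0)|=\sqrt3/f(x_0)$. Because $c$ is increasing, the triangle inequality gives

$$|h(S_0)-c(x)|\le A(x_0)-c(x)\qquad(x\le x_0). \tag{10}$$

Fix $x\in(x_1,x_0)$ and let $\kappa$ be the infimum of $\varphi$ over ${\rm Re}S>x$. If $\kappa>1$, apply (A) on that half-plane with $S=S_0$, and use (10) and continuity at $x$. In all cases,

$$\inf_{{\rm Re}S>x}\varphi\ \le\ \max\Big\{1,\ f(x)^2\,[A(x_0)-c(x)]^2\Big\}. \tag{11}$$

For the tree-level $K$ this becomes

$$\inf_{{\rm Re}S>x}\frac{V}{m_{3/2}^2}\ \le\ \Big[1+(\sqrt3-1)\frac{x}{x_0}\Big]^2-3 . \tag{12}$$

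The bound is sharp, with equality for $W=\exp[-(\sqrt3-1)S/2x_0]$. The argument of [2] finds $V<0$ by going down to $x=(2-\sqrt3)x_0\simeq0.27x_0$. Eq. (12) is negative for every $x<x_0$, and at that value of $x$ it equals $40-24\sqrt3\simeq-1.57$.

## 3. Global minima in the generalized scenario

We can now answer question *(i)*.

**(B)** *There is a superpotential for which $V$ has a SUSY-breaking global minimum at $V=0$ on ${\rm Re}S>x_1$ if and only if $A$ attains its supremum on $(x_1,\infty)$. There is a non-zero superpotential with $V\ge0$ on this half-plane if and only if $A$ is bounded above. In both cases one may take $W=e^{-aS}$ with $a=\sup A$.*

By (4), $A$ is positive at large $x$ and tends to zero. Hence it attains a positive maximum on every interval $[x_0,\infty)$ with $x_0>x_1$.

Suppose that a SUSY-breaking global minimum with $V=0$ exists at $S_0$. The left side of (11) is then $3$, so

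$$A(x)\le A(x_0)\qquad\text{for all }x_1<x<x_0. \tag{13}$$

The maximum of $A$ on $[x_0,\infty)$ is therefore its maximum on $(x_1,\infty)$.

Suppose only that $V\ge0$, and choose any $S_0$ with $W(S_0)\ne0$. For $x\le{\rm Re}S_0$, eq. (5) and $c<0$ give $\sqrt3/f\le|h(S_0)|-c$. That is, $A(x)\le|h(S_0)|$, so $A$ is bounded above.

Conversely, let $a=\sup A<\infty$ and $W=e^{-aS}$. Then $\varphi=f^2(a-c)^2\ge3$, with equality exactly where $A=a$. This proves (B).

The flat axion direction of this example is inessential. Suppose that $\max A$ exceeds the upper limit of $A$ at $x_1$. Take $W=e^{-aS}(1-\epsilon e^{-S})$, with $\epsilon>0$ small and $a$ the maximum of $A+\epsilon/(e^x-\epsilon)$. Then $|h-a|\le\epsilon/(e^x-\epsilon)$, so $V\ge0$. The zeros of $V$ now lie at ${\rm Im}S\in2\pi\mathbb Z$.

Condition (13) has a simple consequence for the metric. The function $y=A(x_0)-c$ satisfies $y\ge\sqrt3/f$ on $(x_1,x_0]$, with equality at $x_0$. By (3), $(1/y)'=2/(fy)^2\le2/3$. Integrating,

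$$f(x_0)-f(x)\le\frac{2}{\sqrt3}\,(x_0-x)\qquad(x_1<x<x_0). \tag{14}$$

At tree level the slope of $f$ is $2$. So a global minimum at $x_0$ requires a correction of order one:

$$f'(x_0)\le\frac2{\sqrt3}. \tag{15}$$

This does not follow from the local condition of [5], which in our variables is

$${\cal R}=\tfrac12\,(f'^2-ff'')<\tfrac23 . \tag{16}$$

To see the difference, take

$$f=2x+\delta^2B\big((x-2)/\delta\big), \tag{17}$$

where $B$ is smooth and supported in $[-1,1]$, with $B(0)=B'(0)=0$ and $B''(0)=1$. Let $K$ be equal to its tree-level form for $x>2+\delta$. Then ${\cal R}=0$ at $S=2$.

At that point one can choose $W_S$ and $W_{SS}$ to make $V$ vanish and be stationary. One can then choose $W_{SSS}$ to cancel the off-diagonal mass term. The mass formulae of [5] give both scalars $m^2=2m_{3/2}^2$, so a strict local Minkowski minimum exists. However, $f'=2+O(\delta)$ violates (15) for small $\delta$. No superpotential can make this vacuum global, even on a half-plane ${\rm Re}S>2-\epsilon$.

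Eq. (14) also constrains the soft terms. With gauge kinetic function $S$, the gaugino mass in this scenario is [2]

$$|M_{1/2}|=\frac{\sqrt3\,f(x_0)}{2x_0}\,m_{3/2}. \tag{18}$$

Assume that the minimum is global on ${\rm Re}S>0$, and that $K_{S\bar S}$ is unbounded as $x\to0$, as it is at tree level. Then (14) gives $f(x_0)\le2x_0/\sqrt3$, that is,

$$K_{S\bar S}(x_0)\ge3\,K^{\rm tree}_{S\bar S}(x_0),\qquad |M_{1/2}|\le m_{3/2}, \tag{19}$$

for every $W$. The tree-level value is $|M_{1/2}|=\sqrt3\,m_{3/2}$.

The bounds (19) are sharp. Take $f=2x/\sqrt3$ up to $x_0$, and continue it smoothly with $f'\ge2/\sqrt3$ so that (4) holds. Since $A'=(2-\sqrt3f')/f^2$, the maximum of $A$ is attained at $x_0$.

## 4. Application to non-perturbative Kähler potentials

The two forms examined in [2, 8] are

$$K=-\log2x+d\,x^{p/2}e^{-b\sqrt x}, \tag{20}$$

$$e^K=\frac1{2x}+d\,x^{p/2}e^{-b\sqrt x}, \tag{21}$$

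with $b>0$. Both satisfy (4). Take $d>0$, and suppose first that $K''>0$ for all $x>0$, which is automatic if $p\le0$. By (B), the behaviour of $A$ as $x\to0$ decides the question.

For (20) with $p\ge0$, one has $2xA\to\sqrt3-1$, so $A$ is unbounded above. For $p<0$, $|c|$ grows like $x^{p/2-1}$ while $1/f$ grows only like $x^{p/4-1}$. Hence $A\to-\infty$, and $A$ attains its supremum.

For (21), one has $2xA\to\sqrt{3n}-n$ with $n=\max(1,-p/2)$. This is positive for $p>-6$ and negative for $p<-6$. In the marginal case $p=-6$, the next term gives $A\simeq-3b/(16\sqrt x)\to-\infty$.

Thus a SUSY-breaking global minimum at $V=0$ on ${\rm Re}S>0$ is possible exactly when

$$p<0\ \text{ for (20)},\qquad\qquad p\le-6\ \text{ for (21)}. \tag{22}$$

For all other $p$, including the range proposed in [2], every non-zero superpotential gives $V<0$ somewhere.

If instead $K''$ has zeros, let $x_1$ be the largest. Then $A\to c(x_1)<0$ as $x\to x_1$, so $A$ attains its supremum on $(x_1,\infty)$. A global minimum at $V=0$ therefore exists on the weak-coupling side of the singularity. In none of these cases does (B) guarantee that the exponent $a$ or the position of the minimum is realistic.

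## 5. Problems for duality-invariant scenarios

We turn to question *(ii)*. With several fields the local test is easy to pass. For example, $K=-\log(S+\bar S)-3\log(T+\bar T)$ passes it for suitable goldstino directions [5]. Dualities nevertheless give a global obstruction, whatever the curvature.

**(C)** *Let $T_1,\dots,T_N$ range over ${\rm Re}T_i>0$. Let $K$ be smooth, with a positive and complete metric, and let $W$ be holomorphic and not identically zero. Suppose that, for each $i$, $G$ is invariant under a hyperbolic Möbius transformation of $T_i$ alone. Then there is a sequence of points along which $G$ is bounded and $\varphi\to0$. In particular $\inf V<0$, so no Minkowski or de Sitter vacuum is a global minimum.*

Every finite-index subgroup of $SL(2,\mathbb Z)^N$ contains such transformations. With $S$-duality [10], the dilaton is one of the $T_i$. Axionic shifts alone would not suffice, since $K=-3\log(T+\bar T)$ with constant $W$ has $V\equiv0$.

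The proof is a linking argument of the kind used in critical point theory [12]. We combine it with the theorem of Andreotti and Frankel [13], in the following form. Let $\psi$ be a strictly plurisubharmonic Morse exhaustion function of a complex $N$-manifold $X$. Its critical points have index at most $N$. Consequently, for a regular value $t$, the map $H_N(\{\psi\le t\})\to H_N(X)$ is injective.

*Coordinates.* A hyperbolic transformation is conjugate to a dilation of the half-plane. Taking logarithms, we obtain coordinates $w=u+iv$ on

$$X=\{w\in\mathbb C^N:\ |v_j|<\pi/2\},$$

in which $G$, and hence the metric, is periodic in each $u_j$. In particular $G_+\equiv\sup_{\mathbb R^N}G$ is finite. The function $W$ cannot vanish on all of $\mathbb R^N$, so after a real translation we may assume $W(0)\ne0$. Put $G_0=G(0)$.

Let $\ell(w)$ be the real linear part of the Taylor series of $G$ at $0$, and define

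$$P(w)=-\ell(w)-\lambda\,{\rm Re}\sum_jw_j^2=-\ell(w)-\lambda|u|^2+\lambda|v|^2,\qquad \tilde G=G+P. \tag{23}$$

The function $P$ is pluriharmonic. Choose $\rho>0$ so small that the disc $D=\{iv:|v|\le\rho\}$ lies in $X$ and contains no zero of $W$. For large $\lambda$ there is a constant $C\geq0$ such that

$$\tilde G\le G_0\ \text{ on }\mathbb R^N,\qquad \tilde G\ge G_0+|v|^2\ \text{ on }D,\qquad P\le C-|u|^2\ \text{ on }X. \tag{24}$$

The first inequality follows from Taylor's formula near $0$ and from $G\le G_+$ elsewhere. The second follows from Taylor's formula. The third holds because $v$ is bounded.

*Deformation.* Put $G_-=G_0-C-1$. Suppose, for contradiction, that

$$|\nabla G|\ge\delta>0\qquad\text{wherever}\quad G_--1\le G\le G_++1. \tag{25}$$

Choose a smooth function $\chi$ with values in $[0,1]$, equal to $1$ on $[G_-,G_+]$ and supported in $(G_--1,G_++1)$. The vector field

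$$-\chi(G)\,\frac{\nabla G}{|\nabla G|^2},$$

extended by zero, is smooth on $X$ and has norm at most $1/\delta$. By completeness its flow $\Phi_t$ exists for all times.

Along the flow $G$ never increases, and it falls at unit rate while it lies in $[G_-,G_+]$. Hence $G\le G_-$ on $\Phi_\tau(\mathbb R^N)$, where $\tau=G_+-G_-$. The flow commutes with the periods. So there is a constant $L$ with $|{\rm Re}\,\Phi_t(u)-u|\le L$ for all real $u$ and $0\le t\le\tau$.

Let $Q$ be the ball $|u|\le R$ in $\mathbb R^N$. Let $\gamma$ be the chain formed by $\Phi_\tau(Q)$ and the cylinder $\{\Phi_t(\partial Q):0\le t\le\tau\}$, oriented so that $\partial\gamma=\partial Q$. By (24), for $R>L$,

$$\tilde G\le G_0-1\ \text{ on }\Phi_\tau(Q),\qquad \tilde G\le G_++C-(R-L)^2\ \text{ on the cylinder}. \tag{26}$$

For large $R$ we therefore have $\tilde G<G_0$ on $\gamma$, so $\gamma$ misses $D$. The cycle $Z=Q-\gamma$ meets $D$ only at the origin, and transversally. Thus $Z$ has linking number $\pm1$ with the sphere $\partial D$, and it cannot bound in the complement of $\partial D$.

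*Contradiction.* The function $e^{\tilde G}=|W|^2e^{K+P}$ is smooth and plurisubharmonic on all of $X$. It is at most $e^{G_0}$ on $Z$ and at least $e^{G_0+\rho^2}$ on $\partial D$. For small $\epsilon>0$,

$$\psi=e^{\tilde G}+\epsilon\Big(|w|^2-\sum_j\log\cos v_j\Big) \tag{27}$$

is a strictly plurisubharmonic exhaustion of $X$ with $\max_Z\psi<\min_{\partial D}\psi$. Adding a small generic linear function makes $\psi$ Morse and preserves these properties.

Choose a regular value $t$ between the two extrema. Since $X$ is convex, $H_N(X)=0$. The Andreotti–Frankel theorem then implies that $Z$ bounds in $\{\psi\le t\}$. This set misses $\partial D$, which is a contradiction.

So (25) fails for every $\delta$. The levels $G_\pm$ do not depend on $\delta$, and $|\nabla G|^2$ is a constant multiple of $\varphi$. This proves (C).

In the standard models the sequence cannot escape to a cusp.

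**(D)** *In addition to the hypotheses of (C), let $G$ be invariant under $SL(2,\mathbb Z)^N$, and assume the following.*

- *On the standard fundamental domain, $K\to-\infty$ as $\max_i{\rm Re}T_i\to\infty$, and $|K_i|+(K_{i\bar i})^{1/2}\le{\rm const}/{\rm Re}T_i$.*
- *For some $\nu>0$ and some integer $k\geq0$, $(q_1\cdots q_N)^kW$ is a holomorphic function of $q_i=e^{-\nu T_i}$ on the unit polydisc.*

*Then there is a SUSY AdS vacuum.*

These conditions hold for $K=-\sum n_i\log(T_i+\bar T_i)$ with positive integers $n_i$, and $W$ equal to $\prod\eta(T_i)^{-2n_i}$ times any covariant polynomial in the $j(T_i)^{1/3}$ and $(j(T_i)-1728)^{1/2}$.

To prove (D), move the sequence of (C) into the fundamental domain. Pass to a subsequence along which ${\rm Re}T_i\to\infty$ for $i$ in some set $I$, while the other $T_i$ converge. If $I$ is empty, the limit has $W\ne0$ and $\varphi=0$, and it is the required vacuum.

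Suppose that $I$ is not empty. Then $|W|\to\infty$, because $G$ is bounded and $K\to-\infty$. The Cauchy–Schwarz inequality $|G_i|^2\le K_{i\bar i}\,\varphi$ gives

$$|\partial_{T_i}\log W|\le{\rm const}/{\rm Re}T_i .$$

For a suitable constant $C'$, consider the set of points $(q,\sigma)$ with $\sigma>0$, all $q_i\ne0$, and

$$\sigma|W|>1,\qquad |q_i\partial_{q_i}W|\le\sigma|W|\ \ (i\in I),\qquad |q_i\partial_{q_i}W|\le C'|W|\ \ (i\notin I). \tag{28}$$

Squaring and multiplying by $|q_1\cdots q_N|^{2k}$ shows that this set is semianalytic. Its closure contains $(q^\infty,0)$, where $q^\infty$ is the limit of our sequence. By the curve selection lemma [14], there is a real-analytic arc $(q(s),\sigma(s))$ that starts at this point and lies in the set for small $s>0$.

On the arc $W$ is meromorphic in $s$ and unbounded, so $s\,d\log W/ds$ tends to a negative integer. On the other hand,

$$s\,\frac{d\log W}{ds}=\sum_i\frac{q_i\partial_{q_i}W}{W}\cdot\frac{s}{q_i}\frac{dq_i}{ds}\ \longrightarrow\ 0. \tag{29}$$

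Indeed, for $i\in I$ the first factor tends to zero and the second is bounded, while for $i\notin I$ the reverse holds. This contradiction proves (D).

Finally, suppose that only the moduli have dualities, and that these leave $S$ unchanged. Take

$$K=K({\rm Re}S)+\hat K(T,\bar T),\qquad W=\sum_{j=1}^Jd_j(T)\,e^{-a_jS}\not\equiv0. \tag{30}$$

Here $K({\rm Re}S)$ is as in sect. 2 with $x_1=0$, and the $T$ sector satisfies the hypotheses of (C). The coefficients $d_j$ need not be proportional to each other.

**(E)** *If $K_S+\sqrt{\kappa K_{S\bar S}}$ is unbounded above as $x\to0$, then $\inf\varphi\le\kappa$.*

Since $W$ is entire in $S$, there is a real $\theta$ with $W(i\theta,\cdot)\not\equiv0$. Apply (C) to $\hat K+\log|W(i\theta,T)|^2$. For any $\epsilon>0$ it gives a point $T$ at which $W(i\theta,T)\ne0$ and the moduli contribute less than $\epsilon$ to $\varphi$.

Keep this $T$ fixed and put $S=x+i\theta$. For small $x$ the moduli still contribute less than $\epsilon$, and $|h|$ is bounded by a constant $h_0$. Choose such an $x$ with $c+\sqrt\kappa/f>h_0$. Then $f|h-c|<\sqrt\kappa$, so $\varphi<\kappa+\epsilon$. This proves (E).

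For the tree-level dilaton any $\kappa>1$ is allowed, so

$$\inf V/m_{3/2}^2\le-2, \tag{31}$$

whichever fields break SUSY in the vacuum. The constant is sharp, since an $S$-independent $W$ has $\varphi\ge1$. Unlike (11), this result may place the negative region at strong coupling.

## 6. Conclusions

The tree-level no-go theorem of [2] is one case of an exact criterion. For any $K({\rm Re}S)$ with the tree-level weak-coupling limit, a SUSY-breaking global minimum at $V=0$ can be arranged if and only if

$$A=K_S+\sqrt{3K_{S\bar S}}$$

attains its supremum. Whenever some superpotential achieves this, a single condensate does too, though possibly at another value of $S$. A global minimum at a given $x_0$ requires (13) and (15), which go beyond the curvature bound of [5]. If the minimum is global for all ${\rm Re}S>0$ and the metric diverges at strong coupling, then $|M_{1/2}|\le m_{3/2}$.

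With a modular duality for every field, no correction to $K$ that keeps the metric complete can produce a global Minkowski or de Sitter minimum. Under the usual growth conditions there is always a SUSY AdS vacuum. With $T$-duality alone, the tree-level obstruction extends to all the multi-condensate models (30).

These statements concern the F-term potential and superpotentials without poles in the interior of field space. They locate regions of lower energy, but do not determine whether, or how fast, a metastable vacuum decays to them.
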